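\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[letterpaper,margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\kf}{\mathsf{f}}
\newcommand{\kg}{\mathsf{g}}
\newcommand{\kh}{\mathsf{h}}
\newcommand{\eu}{\mathsf{eu}}
\DeclareMathOperator{\Cat}{Cat}
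\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\title{Exceptional $q,t$-Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The diagonal alternants of a finite Coxeter group $W$ define a polynomial in $q$ and $t$ for each $m\geqslant 1$. For symmetric groups these are the $q,t$-Fuss--Catalan numbers. Stump conjectured that they deform the Fuss--Catalan numbers of $W$ in every type. We disprove this conjecture.

We compute the $q,t$-Catalan number of type $H_4$ as a sum of thirteen symmetric chains. Its coefficients add up to $315$ instead of $280$. In type $H_3$, the graded form of the conjecture fails for every $m\geqslant 2$. For the Weyl groups $E_7$ and $E_8$, every form of it fails for large $m$.
\end{abstract}

\maketitle

\section{Introduction}

The $q,t$-Catalan numbers of Garsia and Haiman~\cite{GH} link Dyck paths and Macdonald polynomials to Hilbert schemes of points. By Haiman's theorem~\cite{Hai02}, they record the minimal generators of the ideal spanned by diagonal alternants of the symmetric group. This description makes sense for any reflection group, and the expectation that it produces Catalan numbers in other types goes back to~\cite{Hai94}.

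Let $W$ be an irreducible finite Coxeter group with complexified reflection representation $V$, rank $n$, degrees $d_1,\ldots,d_n$, Coxeter number $h$, and $N$ reflections. It acts diagonally on $R=\CC[V\oplus V]=\CC[x,y]$. Let $A\subset R$ be the space of \defn{alternants}, that is, polynomials on which $W$ acts by the sign character $\varepsilon$. Put $J=RA$ and $\mm=(x,y)$, and define
\[
	M^{(m)}=J^m/\mm J^m,\qquad
	\Cat^{(m)}(W;q,t)=\sum_{i,j}\dim M^{(m)}_{i,j}\,q^it^j,
\]
where $i$ and $j$ are the degrees in $x$ and $y$. These are the \defn{$q,t$-Fuss--Catalan numbers} of $W$. The following is the real case of the conjectures in~\cite{Stu}.

\begin{conjecture}[Stump]\label{conj}
For all $m\geqslant1$ the following hold.
\begin{enumerate}
\item[(a)] The dimension of $M^{(m)}$ is $\Cat^{(m)}(W):=\prod_i (d_i+mh)/d_i$.
\item[(b)] One has $q^{mN}\Cat^{(m)}(W;q,q^{-1})=\prod_i (1-q^{d_i+mh})/(1-q^{d_i})$.
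\item[(c)] If $W$ is a Weyl group, then $\Cat^{(m)}(W;q,1)$ enumerates by coheight the $\Cat^{(m)}(W)$ dominant regions of the $m$-extended Shi arrangement.
\end{enumerate}
\end{conjecture}

Each of (b) and (c) implies (a). The conjecture holds in type $A$ by~\cite{GH,Hai02} and for dihedral groups by~\cite{Stu}, where it is also tested by computer in small rank. Gordon~\cite{Gor} proved that $\dim M^{(1)}\geqslant \Cat^{(1)}(W)$ in every type. Cuntz and Stump~\cite{CS} conjectured an explicit polynomial in type $H_4$, and Oblomkov~\cite{Obl} recently studied type $B$. We are not aware of an earlier counterexample.

Our method has parallels in the work of Gorsky, Hawkes, Schilling and Rainbolt~\cite{GHSR} on generalized $q,t$-Catalan numbers. They split their polynomials into symmetric chains and carry out the computation on the heads of the chains. They also treat the twisting exponents as free parameters, so that the polynomials come from a family of line bundles on one projective scheme. Both steps have analogues for any $W$, and the second suggests letting $m$ vary. Write $[k]=q^{k-1}+q^{k-2}t+\cdots+t^{k-1}$. Working with heads, we obtain the following.

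\begin{theorem}\label{thm:H4}
The $q,t$-Catalan number of type $H_4$ is
\begin{multline*}
	\Cat^{(1)}(H_4;q,t)=[61]+qt\bigl([49]+[41]+[31]\bigr)+q^2t^2\bigl([37]+[21]\bigr)+q^3t^3[25]+q^4t^4[13]\\
	+q^6t^6+q^{10}t^{10}+\bigl(q^5t^5[21]+q^9t^9[13]+q^{15}t^{15}\bigr).
\end{multline*}
In particular $\dim M^{(1)}=315$, whereas $\Cat^{(1)}(H_4)=280$.
\end{theorem}

The three chains in the last bracket account for the difference. The theorem also rules out the polynomial proposed in~\cite{CS}.

\begin{theorem}\label{thm:H3}
In type $H_3$, Conjecture~\ref{conj}(b) fails for every $m\geqslant2$, and Conjecture~\ref{conj}(a) fails for every $m\geqslant25$.
\end{theorem}

Letting $m$ vary, we also reach crystallographic groups.

\begin{theorem}\label{thm:E}
For all $m\geqslant 1$, we have $\dim M^{(m)}\geqslant\binom{m+9}{9}$ in types $E_7$ and $E_8$, and $\dim M^{(m)}\geqslant\binom{m+5}{5}$ in type $H_4$. Every applicable part of Conjecture~\ref{conj} therefore fails for $m\geqslant10^4$ in types $E_7$ and $H_4$, and for $m\geqslant4\cdot10^8$ in type $E_8$.
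\end{theorem}

The proof has a consequence for the ideal $J$ itself. For a root $\alpha$ put $\pp_\alpha=(\alpha(x),\alpha(y))$, and let $J^{(m)}=\bigcap_\alpha\pp_\alpha^m$. In type $A$, Haiman~\cite{Hai01} proved that $J^m=J^{(m)}$ and that $J^m$ is free over $\CC[y]$. Other root systems are the subject of~\cite[Problem~1.5(b)]{Hai04}.

\begin{corollary}\label{cor:symbolic}
In types $H_3$, $H_4$, $E_7$ and $E_8$, there are infinitely many $m$ for which $J^m\neq J^{(m)}$ and $J^m$ is not free over $\CC[y]$.
\end{corollary}

\begin{remark}
For Weyl groups, Kivinen~\cite{Kiv} proved that the trigonometric analogue of $J^{(m)}$ is free over $\CC[y]$, and these ideals underlie the partial resolutions of~\cite{GKO}. Corollary~\ref{cor:symbolic} shows that ordinary powers behave differently.
\end{remark}

\begin{remark}
The obstruction in type $E_7$ comes from a character of degree $512$. This is one of the exceptional characters, whose fake degrees are not palindromic~\cite{BL,Opd}. The four types in Corollary~\ref{cor:symbolic} are exactly the irreducible types that have such characters.
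\end{remark}

Our results leave two questions open:
\begin{itemize}
\item Does Conjecture~\ref{conj} hold at $m=1$ for every Weyl group?
\item Does it hold for all $m$ when $W$ has no exceptional characters?
\end{itemize}

In Section~\ref{sec:setup}, we set up chains and relate the growth of $M^{(m)}$ to the blowup of $J$. Section~\ref{sec:chains} proves Theorems~\ref{thm:H4} and~\ref{thm:H3}; it uses only Section~\ref{subsec:heads} and classical invariant theory. In Section~\ref{sec:shift}, we use Dunkl operators to prove Theorem~\ref{thm:E} and Corollary~\ref{cor:symbolic}.

\section{The algebraic setup}\label{sec:setup}

\subsection{Chains and heads}\label{subsec:heads}

The group $GL_2$ acts on $R$ by mixing $x$ and $y$, and this action commutes with $W$. Hence each $M^{(m)}$ is a sum of irreducible polynomial $GL_2$-modules. For $0\leqslant b\leqslant a$ with $a-b$ even, let $\langle a,b\rangle$ be the one with character
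\[
	(qt)^{(a-b)/2}\,[b+1].
\]
We call it a \defn{symmetric chain} of \defn{degree} $a$ and \defn{length} $b$, and call its highest weight vectors \defn{heads}. As an $SL_2$-module it is $L_b=\Sym^b\CC^2$. A submodule contains a chain as soon as it contains a head of that chain. By the Clebsch--Gordan rule, a product of chains of lengths $b$ and $b'$ contains only chains of length at most $b+b'$.

Let $S=R^W$ and $S_+=S\cap\mm$. The space $M^{(1)}$ is spanned by alternants, so projecting onto the sign component gives
\begin{equation}\label{eq:M1}
	M^{(1)}=A/S_+A.
\end{equation}
We write $\delta$ for the product of the positive roots, viewed as a polynomial in $x$.

\subsection{The blowup}\label{subsec:blowup}

Here $W$ may be reducible, with $V^W=0$. Let $\pi\colon Y\to V\oplus V$ be the blowup of $J$, and put
\[
	\phi(W)=\dim\pi^{-1}(0).
\]
The fiber $\pi^{-1}(0)$ is the projective spectrum of the algebra $\bigoplus_m M^{(m)}$, which is generated in degree one. By Noether normalization this algebra contains $\phi(W)+1$ algebraically independent elements of degree one. Therefore
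\begin{equation}\label{eq:growth}
	\dim M^{(m)}\geqslant\binom{m+\phi(W)}{\phi(W)}.
\end{equation}
Since $Y$ is irreducible of dimension $2n$, we have $\phi(W)\leqslant2n-1$. For a product of groups the spaces $M^{(m)}$ are tensor products, so $\phi$ is additive.

\begin{lemma}\label{lem:parabolic}
Let $W'$ be the stabilizer of $p\in V\oplus V$. Near $p$, the ideal $J$ agrees with the ideal $J'$ generated by $W'$-alternants, and $\dim\pi^{-1}(p)=\phi(W')$. Moreover, $\phi(W')\leqslant\phi(W)$ for every parabolic subgroup $W'$.
\end{lemma}

\begin{proof}
The inclusion $J\subseteq J'$ is clear. Let $f$ be a $W'$-alternant and let $k\geqslant1$. Choose a $W'$-invariant polynomial $g$ that is congruent to $1$ modulo $\mm_p^k$ and vanishes to order $k$ at the other points of $Wp$. Then
\[
	\sum_{w\in W}\varepsilon(w)\,w(fg)\equiv|W'|f \pmod{\mm_p^k}.
\]
By Krull's intersection theorem, $f\in JR_p$.

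The group $W'$ is parabolic. The ideal $J'$ is extended from two copies of the reflection representation of $W'$, and $p$ has zero component in them. This gives the dimension of the fiber. Every parabolic subgroup is the stabilizer of points arbitrarily close to $0$, so the last claim follows from upper semicontinuity of fiber dimension.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $I\subseteq J$ be an ideal, and let $\Omega$ be an open set on which $I^m=J^{(m)}$ for all $m$. Suppose that the complement of $\Omega$ has preimage of codimension at least $2$ in the blowup of $I$. Then $\bigoplus_m J^{(m)}$ is a finite module over $\bigoplus_m I^m$.
\end{lemma}

\begin{proof}
Let $Z$ be the normalization of the blowup. An element of $J^{(m)}$ is a section of $I^m\mathcal O_Z$ outside a set of codimension $2$, and hence everywhere. The module $\bigoplus_m H^0(Z,I^m\mathcal O_Z)$ is finite over the Noetherian ring $\bigoplus_m I^m$.
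\end{proof}

\begin{corollary}\label{cor:divisor}
If $\bigoplus_m J^{(m)}$ is not finite over $\bigoplus_m J^m$, then some parabolic subgroup $W'\subseteq W$ of rank $r\geqslant2$ has $\phi(W')=2r-1$.
\end{corollary}

\begin{proof}
Let $\Omega$ consist of the points whose stabilizer has rank at most $1$. By Lemma~\ref{lem:parabolic}, $J^m=J^{(m)}$ on $\Omega$. The points with a given stabilizer $W'$ of rank $r$ form a set of codimension $2r$, whose preimage in $Y$ has codimension $2r-\phi(W')$. Now apply Lemma~\ref{lem:finite} with $I=J$.
\end{proof}

\begin{lemma}\label{lem:small}
Every parabolic subgroup of $E_7$ of rank $r\in\{2,3,4\}$ has $\phi\leqslant2r-2$.
\end{lemma}

\begin{proof}
For reducible subgroups this follows from additivity. In type $A_r$, the dimension of $M^{(m)}$ is a polynomial of degree $r$ in $m$ by~\cite{Hai02}, so $\phi=r$. Only $D_4$ remains.

In type $D_4$, write a point of $V\oplus V$ as $(p_1,\ldots,p_4)\in(\CC^2)^4$. Let $I\subseteq J$ be generated by the determinants $\det(f_i(p_j))$, where $f_1,\ldots,f_4$ are even polynomials on $\CC^2$. These are the Pl\"ucker coordinates of the subscheme $\{\pm p_j\}$ of the cone $X=\CC^2/\{\pm1\}\subset\CC^3$. The blowup of $I$ is therefore the closure of the graph of a rational map to $\mathrm{Hilb}^4(X)$, as in~\cite{Hai98}.

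Subschemes of length $k$ supported at a given smooth point of $X$ form a family of dimension $k-1$ by~\cite{Bri}. For $1\leqslant k\leqslant4$, those supported at the origin of $\CC^3$ form a family of dimension $2k-2$. Indeed, the curvilinear ones have this dimension, and the remaining Hilbert functions $(1,2)$, $(1,2,1)$, $(1,3)$ give dimensions $2$, $5$, $0$.

Suppose that $k$ of the $p_j$ vanish, and that the others fall into classes of sizes $k_1,k_2,\ldots$ under equality up to sign. Such points form a set of codimension $2k+2\sum(k_i-1)$, and the fibers over them have dimension at most $\max(2k-2,0)+\sum(k_i-1)$. Let $\Omega$ be the set where $k=0$ and $\sum(k_i-1)\leqslant1$. There $I$ is locally the unit ideal or a single $\pp_\alpha$, so Lemma~\ref{lem:finite} applies. Thus the blowup of $J$ is finite over that of $I$, whose fiber over $0$ has dimension at most $6$.
\end{proof}

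\section{Symmetric chain expressions}\label{sec:chains}

This section treats the two icosahedral groups. Let $E=\CC^2$, and let $\Gamma\subset SL(E)$ be the binary icosahedral group. By Klein~\cite{Kle}, the ring $K=\CC[E]^\Gamma$ is generated by forms $\kf,\kg,\kh$ of degrees $12,20,30$. The form $\kh$ is a nonzero multiple of the Jacobian $\{\kf,\kg\}$, and the monomials $\kf^i\kg^j\kh^k$ with $k\leqslant1$ are a basis of $K$. So $K_a\neq0$ exactly when $a$ belongs to
\[
	\Sigma=\{0,12,20,24,30,32,36,40,42,44,48,50,52,54,56,60,\ldots\}.
\]
We have $\dim K_a\leqslant1$ for $a<60$, and $K_{60}$ has the basis $\kf^5,\kg^3$.

\subsection{Heads in type $H_4$}

Here $V=E\otimes E$. The group $W$ is generated by the image of $\Gamma\times\Gamma$ and by the reflection $\tau$ that exchanges the two factors. Let $\bar R$ be the quotient of $R$ by the three invariant quadrics $(x,x)$, $(x,y)$, $(y,y)$. Let $\bar S$ and $\bar A$ be the images of $S$ and $A$. By~\eqref{eq:M1} we have $M^{(1)}=\bar A/\bar S_+\bar A$.

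The theory of harmonic polynomials~\cite{KV} gives the following decomposition of the degree $a$ part under $O(V)\times GL_2$:
\begin{equation}\label{eq:harmonic}
	\bar R_a=\bigoplus_{b}V_{a,b}\otimes\langle a,b\rangle .
\end{equation}
Here $V_{a,b}$ is the irreducible $O(V)$-module indexed by the partition $(\frac{a+b}2,\frac{a-b}2)$. For $b<a$ it is $(\Sym^aE\otimes\Sym^bE)\oplus(\Sym^bE\otimes\Sym^aE)$, and for $b=a$ it is $\Sym^aE\otimes\Sym^aE$. In both cases $\tau$ flips the tensor factors.

Consider the map $\rho(u,v_1,v_2)=(u\otimes v_1,u\otimes v_2)$ from $E^3$ to $V\oplus V$. For homogeneous $\mu,\nu\in K$ with $\deg\nu\leqslant\deg\mu$, define
\[
	[\mu|\nu]=\mu(u)\,\nu(v_1)\,\det(v_1,v_2)^{(\deg\mu-\deg\nu)/2}.
\]

\begin{lemma}\label{lem:heads}
The pullback $\rho^*$ is injective on $\bar S$ and on $\bar A$. Under it, the heads of type $\langle a,b\rangle$ are as follows, where $\mu\in K_a$ and $\nu\in K_b$.
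\begin{enumerate}
\item If $b<a$, they are spanned by the $[\mu|\nu]$, both for $\bar S$ and for $\bar A$.
\item If $b=a$, they are spanned by the $[\mu|\nu]+[\nu|\mu]$ for $\bar S$, and by the $[\mu|\nu]-[\nu|\mu]$ for $\bar A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three quadrics vanish on the image of $\rho$. The map $\rho^*$ sends $\bar R_a$ onto the space of polynomials of degree $a$ in $u$ and of total degree $a$ in $(v_1,v_2)$. By the Cauchy formula, this space is $\bigoplus_b\Sym^aE\otimes\Sym^bE\otimes\langle a,b\rangle$. The decomposition~\eqref{eq:harmonic} is multiplicity free under $SL(E)\times SL(E)\times GL_2$. Hence $\rho^*$ is the projection onto the summand $\Sym^aE\otimes\Sym^bE$ of each $V_{a,b}$.

For $b<a$, the invariants and the alternants in $V_{a,b}$ are the vectors $\xi+\tau\xi$ and $\xi-\tau\xi$ with $\xi\in K_a\otimes K_b$. For $b=a$, they are the symmetric and the antisymmetric tensors in $K_a\otimes K_a$.
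\end{proof}

From now on we identify $\bar S$ and $\bar A$ with their images under $\rho^*$. These images overlap, but $M^{(1)}$ is still $\bar A/\bar S_+\bar A$.

\subsection{Proof of Theorem~\ref{thm:H4}}

We first show that the thirteen chains occur in $M^{(1)}$. The degree $a$ part of $\bar S_+\bar A$ is the sum of the products $\bar S_{a-a'}\bar A_{a'}$, where $a'$ and $a-a'$ are positive elements of $\Sigma$. Let $a\leqslant60$, so that $a'<60$. By Lemma~\ref{lem:heads}, every chain in $\bar A_{a'}$ has length at most the predecessor $a'_-$ of $a'$ in $\Sigma$. So every chain in the product has length at most $a-a'+a'_-$.

Any longer chain of $\bar A_a$ survives in $M^{(1)}$, and if there is no admissible $a'$, then all of $\bar A_a$ survives. Table~\ref{tab:survive} lists the result. It consists of the thirteen chains in the theorem.

\begin{table}[ht]
\caption{Chains $\langle a,b\rangle$ that survive in $M^{(1)}$\label{tab:survive}}
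\[
\begin{array}{c|ccccccccc}
a&12&20&24&30&32&40&42&50&60\\
\midrule
a'&-&-&12&-&12,20&20&12,30&20,30&<60\\
\max(a-a'+a'_-)&-&-&12&-&24&32&36&44&<60\\
b&0&0,12&20&0,12,20,24&30&36&40&48&60
\end{array}
\]
\end{table}

It remains to show that nothing else survives. Call a head \defn{decomposable} if it lies in $\bar S_+\bar A$. A head with $b=a$ is the class of an alternant in $x$ alone, hence an invariant multiple of $\delta$. These heads contribute only the chain $\langle60,60\rangle$, whose head is $D=[\kf^5|\kg^3]-[\kg^3|\kf^5]$.

Now let $\mu,\nu$ be basis monomials with $\deg\nu<\deg\mu$. Such a head $[\mu|\nu]$ lies in $\bar A\cap\bar S_+$, and every $[\mu'|\nu']$ with $\mu'\neq1$ lies in $\bar S_++\bar A$. Their product $[\mu\mu'|\nu\nu']$ is therefore decomposable. In particular, $[\mu|\nu]$ is decomposable in each of the following cases:
\begin{itemize}
\item $\mu$ and $\nu$ share one of the letters $\kf,\kg,\kh$;
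\item some proper divisor of $\mu$ has degree greater than $\deg\nu$;
\item $\kf^5\mid\mu$ and $\kg^3\mid\nu$, or $\kg^3\mid\mu$ and $\kf^5\mid\nu$.
\end{itemize}
Suppose that none of these applies. Then $\kf\kg\nmid\nu$, since otherwise $\mu=\kh$ would have too small a degree. If $\kf^6$ or $\kf^5\kh$ divides $\nu$, then degrees force $\kg^3\mid\mu$. If $\kg^4$ or $\kg^3\kh$ divides $\nu$, they force $\kf^5\mid\mu$. The remaining $\nu$, with all possible $\mu$, are shown in Table~\ref{tab:pairs}.

\begin{table}[ht]
\caption{The remaining heads $[\mu|\nu]$\label{tab:pairs}}
\[
\begin{array}{c|cccccccc}
\nu&1&\kh&\kf&\kf^2&\kf^3&\kf^4&\kf^5&\kf\kh\\
\mu&\kf,\kg,\kh&\kf^3,\kf\kg,\kg^2&\kg,\kh&\kh,\kg^2&\kg^2,\kg\kh&\kg\kh,\kg^3&\kg^2\kh&\kg^3\\
\midrule
\nu&\kf^2\kh&\kf^3\kh&\kf^4\kh&\kg&\kg^2&\kg^3&\kg\kh&\kg^2\kh\\
\mu&\kg^3&\kg^4&\kg^4&\kf^2,\kh&\kf\kh,\kf^4&\kf^3\kh&\kf^5&\kf^6
\end{array}
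\]
\end{table}

Of these $26$ heads, nine are products:
\begin{align*}
[\kg^2|\kf^2]&=[\kg|\kf]^2, & [\kg\kh|\kf^3]&=[\kg|\kf][\kh|\kf^2], & [\kg^3|\kf^4]&=[\kg|\kf][\kg^2|\kf^3],\\
[\kg^2\kh|\kf^5]&=[\kg^2|\kf^3][\kh|\kf^2], & [\kg^3|\kf\kh]&=[\kg|\kf][\kg^2|\kh], & [\kg^4|\kf^3\kh]&=[\kg^2|\kf^3][\kg^2|\kh],\\
[\kf^4|\kg^2]&=[\kf^2|\kg]^2, & [\kf^3\kh|\kg^3]&=[\kf^2|\kg][\kf\kh|\kg^2], & [\kf^5|\kg\kh]&=[\kf^2|\kg][\kf^3|\kh].
\end{align*}
Five more are removed by Jacobians. Let $\Lambda=v_2\cdot\partial_{v_1}$ be the lowering operator. For $P_i=[\mu_i|\nu_i]$ of length $b_i$, Euler's identity gives
\[
	P_1*P_2:=b_1P_1\,\Lambda P_2-b_2P_2\,\Lambda P_1=[\mu_1\mu_2|\{\nu_1,\nu_2\}].
\]
If $P_1\in\bar A$ and $P_2\in\bar S_+$, this head is decomposable. Up to nonzero scalars,
\begin{gather*}
	[\kf^2|\kg]*[\kf|\kf]=[\kf^3|\kh],\qquad [\kg|\kf]*[\kg|\kg]=[\kg^2|\kh],\qquad [\kg^2|\kf^3]*[\kg|\kg]=[\kg^3|\kf^2\kh],\\
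	D*[\kf|\kf]=[\kf^6|\kg^2\kh],\qquad D*[\kg|\kg]=[\kg^4|\kf^4\kh].
\end{gather*}
Twelve heads are left. Together with $D$ they give at most thirteen chains, which completes the proof. \qed

\begin{example}
Write $x\wedge y=(\xi_+,\xi_-)$ in the decomposition $\bigwedge^2V\cong\Sym^2E\oplus\Sym^2E$. Let $F$ be the icosahedral invariant of degree $15$, evaluated at $\xi_+$. Then $F-\tau F$ is an alternant of bidegree $(15,15)$ whose head is a multiple of $[\kh|1]$. It gives the term $q^{15}t^{15}$ in Theorem~\ref{thm:H4}.
\end{example}

\subsection{Type $H_3$}

Here $W=W^+\times\{\pm1\}$, where $W^+\subset SO_3$ is the image of $\Gamma$. The alternants are the $W^+$-invariants of odd degree.

\begin{proposition}\label{prop:quintic}
As an $SL_2$-module, the degree $7m$ part of $M^{(m)}$ contains $\Sym^m(L_5)$.
\end{proposition}

\begin{proof}
In degrees at most $5$, the ring $R$ contains only the $SO_3$-modules $\Sym^{2\ell}E$ with $\ell\leqslant5$. These have no $W^+$-invariants unless $\ell=0$. The $SO_3$-invariants of two vectors have even degree. So every alternant has degree at least $7$, and $\mm J^m$ starts in degree $7m+1$ or higher. It suffices to find a chain $\langle7,5\rangle$ of alternants with an algebraically independent basis.

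Choose coordinates $(u,v,w)$ on $V$ in which the invariant quadratic form is $w^2+uv$ and the fivefold axes are dual to $w$ and $w+\zeta^ju+\zeta^{-j}v$, where $\zeta=e^{2\pi i/5}$. The product of these six forms is the invariant
\[
	G=w^6-5w^4uv+5w^2u^2v^2+w(u^5+v^5).
\]
Let $\Phi(x,y)$ be the binary quintic in $(s_1,s_2)$ obtained by differentiating $G$ at the point $s_1x+s_2y$ in the direction of the cross product $x\times y$. Its six coefficients are alternants of degree $7$. The map $\Phi$ is $GL_2$-equivariant up to a factor of the determinant.

Take $x=(1,0,a)$ and $y=(0,1,b)$. Then $x\times y$ is a fixed multiple of $(-2b,-2a,1)$. Up to that multiple and terms of order two in $(a,b)$,
\[
	\Phi=s_1^5+s_2^5+10a\,s_1^3s_2^2+10b\,s_1^2s_2^3.
\]
At $a=b=0$, the action of $GL_2$ supplies the tangent directions $s_1^5$, $s_1^4s_2$, $s_1s_2^4$, $s_2^5$. Hence the differential of $\Phi$ is surjective there, and the six coefficients are algebraically independent.
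\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H3}]
The degrees are $2,6,10$. Proposition~\ref{prop:quintic} gives $\dim M^{(m)}\geqslant\binom{m+5}5$. For $m\geqslant25$ this exceeds $\Cat^{(m)}(H_3)=(m+1)(5m+1)(5m+3)/3$.

Part (b) of the conjecture determines $M^{(m)}$ as an $SL_2$-module. For $j=15m-2k\geqslant0$, it predicts that the multiplicity of $L_j$ is the coefficient of $z^k$ in
\[
	\frac{(1-z^{5m+1})(1-z^{5m+3})(1-z^{5m+5})}{(1-z^3)(1-z^5)}.
\]
Let $p(k)$ count the ways to write $k=3k_1+5k_2$ with $k_1,k_2\geqslant0$. The predicted multiplicity is
\[
	c(m,j)=p(k)-p(k-5m-1)-p(k-5m-3)-p(k-5m-5).
\]
Since $p(k+15)=p(k)+1$ for $k\geqslant-7$, we have $c(m+6,j)=c(m,j)$ for $m\geqslant2$ and $j\leqslant4$. Direct evaluation gives $c(m,2)=0$ for $m=2,4,6$, then $c(m,3)=0$ for $m=3,5,7$, and finally $c(4,4)=0$.

On the other hand, the binary quintic has nonzero covariants of (degree, order) equal to $(4,0)$, $(2,2)$, $(8,2)$, $(3,3)$ and $(5,3)$; see~\cite{GY}. Their products show that $\Sym^m(L_5)$ contains $L_2$ for even $m\neq4$, contains $L_4$ for $m=4$, and contains $L_3$ for odd $m\geqslant3$. By Proposition~\ref{prop:quintic}, part (b) fails in each case.
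\end{proof}

\section{Shift operators and proofs}\label{sec:shift}

For an irreducible representation $\chi$ of $W$, let $\omega_\chi\in\ZZ$ be the scalar by which the sum of all reflections acts on it. Define the \defn{weight} of a polynomial of bidegree $(i,j)$ to be $i-j$. The main result of this section is the following obstruction.

\begin{theorem}\label{thm:weights}
Suppose that $\bigoplus_m J^{(m)}$ is finite over $\bigoplus_m J^m$. Then for every $\chi$ there is a nonzero alternant of weight $-\omega_\chi$.
\end{theorem}

The proof occupies Sections~\ref{subsec:dunkl}--\ref{subsec:lowest}. It attaches a graded commutative module to a sequence of Cherednik modules, a construction due to Gordon and Stafford~\cite{GS} in type $A$.

\subsection{Dunkl operators}\label{subsec:dunkl}

Let $\cD$ be the ring of differential operators on $V_{\mathrm{reg}}=\{\delta\neq0\}$, filtered by order, so that $\gr\cD=R[\delta^{-1}]$. For $k\in\CC$, the rational Cherednik algebra $H_k\subset\cD\rtimes W$ is generated by $\CC[V]$, $W$ and the operators
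\[
	T^k_\xi=\partial_\xi-k\sum_{\alpha>0}\frac{\alpha(\xi)}{\alpha}(1-s_\alpha),\qquad \xi\in V.
\]
Let $e$ and $e_-$ be the trivial and sign idempotents, and identify $e(\cD\rtimes W)e$ with $\cD^W$. Put
\[
	U_k=eH_ke,\qquad B_k=eH_{k+1}\delta e.
\]
We use two standard facts. The first is that $\gr H_k=R\rtimes W$~\cite{EG}, which gives $\gr U_k=S$ and $\gr B_k=A\delta$. The second is the shift isomorphism $e_-H_{k+1}e_-=\delta U_k\delta^{-1}$; see~\cite[Section~4]{BEG} and~\cite[Section~4]{Gor}. It makes $B_k$ a $(U_{k+1},U_k)$-bimodule.

Fix an irrational number $c$, and define subspaces of $\cD^W$ by
\[
	P_0=U_c,\qquad P_{m+1}=B_{c+m}P_m.
\]
Each $P_m$ is a $(U_{c+m},U_c)$-bimodule and carries the order filtration induced from $\cD$.

\begin{lemma}\label{lem:symbols}
We have $\gr P_m\subseteq\delta^mJ^{(m)}$.
\end{lemma}

\begin{proof}
Every $H_k$ preserves $\CC[V]$, so every $B_k$ preserves $\CC[V]^W$. Next, consider the $\cD\rtimes W$-module $\CC[V_{\mathrm{reg}}]\delta^{2c}$, where $W$ acts on the symbol $\delta^{2c}$ by the sign character. For $k\in c+\ZZ$, the vector $\delta^{2k}$ is killed by all $T_\xi^k$. Hence $\CC[V]\delta^{2k}$ is stable under $H_k$, and its invariant part is $\CC[V]^W\delta^{2k+1}$. It follows that $B_k$ maps $\CC[V]^W\delta^{2k+1}$ into $\CC[V]^W\delta^{2k+3}$.

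So for $b\in P_m$, both $b$ and $\delta^{-2c-2m-1}b\,\delta^{2c+1}$ preserve $\CC[V]^W$. Both are therefore regular differential operators on the affine space $V/W$.

Take a point that lies on exactly one reflecting hyperplane $\alpha=0$. Use the coordinate $z=\alpha$ together with $s_\alpha$-invariant coordinates $z'$ centered at this point. Then $u=z^2$ and $z'$ are formal coordinates on $V/W$, and $\delta^2$ is $u$ times a unit. Put $\gamma=c+\frac12$ and $\theta=u\partial_u$, and expand
\[
	b=\sum_i u^i\,b_i(\theta),\qquad u^{-m-\gamma}\,b\,u^\gamma=\sum_i u^{i-m}\,b_i(\theta+\gamma).
\]
Here $b_i$ is a polynomial in $\theta$ whose coefficients are differential operators in $z'$.

Recall that $\partial_u^r=u^{-r}\theta(\theta-1)\cdots(\theta-r+1)$. Regularity of the first operator forces $b_i$ to vanish at $\theta=0,1,\ldots,-i-1$ when $i<0$. Regularity of the second forces it to vanish at $\theta=\gamma,\gamma+1,\ldots,\gamma+m-i-1$ when $i<m$. These roots are distinct, and their number is
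\[
	r_i=\max(-i,0)+\max(m-i,0).
\]
The symbol of $\theta$ is $z\eta/2$, where $\eta$ is a nonzero multiple of $\alpha(y)$. So the principal symbol of $b$ is a combination of the terms $z^{2i}(z\eta)^{r_i}$ with regular coefficients.

For every $i$ we have $2i+r_i\geqslant m$ and $2i+2r_i\geqslant2m$. Thus the symbol lies locally in $z^m\pp_\alpha^m$. After division by $\delta^m$ it has no pole along any reflecting hyperplane. Since $\pp_\alpha^m$ is primary, the quotient lies in every $\pp_\alpha^m$.
\end{proof}

\subsection{A finitely generated module}

Let $\Delta=\CC[V]\otimes\chi$ be the standard $H_c$-module, in which the operators $T^c_\xi$ kill $\chi$. Its localization $\cM=\CC[V_{\mathrm{reg}}]\otimes\chi$ is a module over $H_c[\delta^{-1}]=\cD\rtimes W$. Define
\[
	\cN_0=e\Delta,\qquad \cN_m=P_m\cN_0\subset e\cM.
\]
These spaces are nonzero, because $\cN_0\neq0$ and $\delta^{2m}\in P_m$.

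For every $k$, the Euler vector field satisfies
\begin{equation}\label{eq:euler}
	\eu=\sum_i x_i\partial_i=\sum_i x_iT_i^k+k\sum_{\alpha>0}(1-s_\alpha).
\end{equation}
Hence it acts semisimply on $\cM$, with eigenvalues in $c(N-\omega_\chi)+\ZZ$. To an eigenvector in $\cN_m$ with eigenvalue $\lambda$ we assign the weight $\lambda-c(N-\omega_\chi)-mN$.

Filter $\cN_m$ by $F_r\cN_m=(F_rP_m)\cN_0$, and let $\cS=\bigoplus_mA^m$, with $A^0=S$. Left multiplication by $U_{c+m}$ and $B_{c+m}$ makes $\cN=\bigoplus_m\gr\cN_m$ a module over $\cS$, where $a\in A$ acts as the symbol $a\delta$. This action respects weights.

\begin{lemma}\label{lem:fg}
Under the hypothesis of Theorem~\ref{thm:weights}, the $\cS$-module $\cN$ is finitely generated. It is killed by every invariant of positive $y$-degree.
\end{lemma}

\begin{proof}
Since $R$ is finite over $S$, the algebra $\bigoplus J^m$ is finite over the Noetherian ring $\cS$. By the hypothesis and Lemma~\ref{lem:symbols}, $\bigoplus_m\delta^{-m}\gr P_m$ is then a finite $\cS$-module. The space $\cN_0$ is finite over $\CC[V]^W=F_0U_c$. So $\cN$ is a quotient of finitely many copies of that module.

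Let $a\in F_{r'}U_c$ with $r'>0$, let $b\in F_rP_m$, and let $v\in\cN_0$. Then $b(av)\in F_r\cN_m$, so its class in degree $r+r'$ is zero. This proves the second claim.
\end{proof}

\subsection{Lowest weights}\label{subsec:lowest}

By Lemma~\ref{lem:fg}, each $\gr\cN_m$ is finite over $\CC[V]^W$. So $\cN_m$ has a lowest weight, which we call $\ell(m)$. Theorem~\ref{thm:weights} follows by comparing the next two lemmas.

\begin{lemma}
There is a nonzero alternant of some weight $w$ such that $\ell(m)=wm+O(1)$.
\end{lemma}

\begin{proof}
The module $\cN$ has a finite filtration whose quotients are shifts of domains $\cS/\mathfrak q$, with $\mathfrak q$ homogeneous for both $m$ and the weight. By Lemma~\ref{lem:fg}, the part of $\cS/\mathfrak q$ with $m=0$ has only nonnegative weights. Let $a_1,\ldots,a_s$ be bihomogeneous generators of $A$ over $S$, with weights $w_i$.

If all $a_i$ lie in $\mathfrak q$, then $\cS/\mathfrak q$ vanishes for $m>0$. Otherwise its lowest weight in degree $m$ is $m\cdot\min\{w_i\mid a_i\notin\mathfrak q\}$, because it is a domain. The second case occurs at least once, since every $\cN_m$ is nonzero. Take the smallest of the resulting slopes.
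\end{proof}

\begin{lemma}
We have $0\leqslant\ell(m)+m\omega_\chi\leqslant N$.
\end{lemma}

\begin{proof}
Let $\cM_m=H_{c+m}\cN_m\subset\cM$, so that $e\cM_m=\cN_m$. The right $U_{c+m}$-module $H_{c+m}e$ is generated by finitely many homogeneous elements. Hence $\eu$ has a lowest eigenvalue $\lambda$ on $\cM_m$.

The corresponding eigenspace is $W$-stable and is killed by all $T^{c+m}_\xi$. Let $\psi$ be an irreducible constituent of it. By~\eqref{eq:euler}, $\lambda=(c+m)(N-\omega_\psi)$. But $\lambda\in c(N-\omega_\chi)+\ZZ$ and $c$ is irrational, so $\omega_\psi=\omega_\chi$. This gives $\ell(m)\geqslant-m\omega_\chi$.

For the other bound, let $v\neq0$ lie in this eigenspace, and choose $p\in V_{\mathrm{reg}}$ with $v(p)\neq0$. If $f\in\CC[V]$ equals $1$ at $p$ and vanishes at the other points of $Wp$, then $e(fv)\neq0$. As a $\CC[V]^W$-module, $\CC[V]$ is generated in degrees at most $N$. So $e(fv)\neq0$ for some homogeneous $f$ of degree at most $N$, and this vector lies in $\cN_m$.
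\end{proof}

\subsection{Proofs of Theorem~\ref{thm:E} and Corollary~\ref{cor:symbolic}}

Let $W$ have type $E_7$ or $H_3$. Then $-1\in W$ and $\varepsilon(-1)=-1$, so every alternant has odd weight. The quotient $W/\{\pm1\}$ is $Sp_6(\mathbb F_2)$ or $SL_2(\mathbb F_4)$, respectively. Let $\chi$ be its Steinberg representation, of degree $512$ or $4$. Its character vanishes on involutions, so $\omega_\chi=0$. By Theorem~\ref{thm:weights},
\begin{equation}\label{eq:notfinite}
	\textstyle\bigoplus_m J^{(m)}\ \text{is not finite over}\ \bigoplus_m J^m\ \text{in types $E_7$ and $H_3$.}
\end{equation}

By Corollary~\ref{cor:divisor}, some parabolic subgroup of $E_7$ of rank $r\geqslant2$ has $\phi=2r-1$. Lemma~\ref{lem:small} forces $r\geqslant5$. Lemma~\ref{lem:parabolic} then gives
\[
	\phi(E_8)\geqslant\phi(E_7)\geqslant9.
\]
In the same way, Proposition~\ref{prop:quintic} gives $\phi(H_4)\geqslant\phi(H_3)=5$. The bounds on $\dim M^{(m)}$ follow from~\eqref{eq:growth}.

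For the explicit ranges of $m$, use
\[
	\Cat^{(m)}(W)\leqslant\frac{h^n(m+1)^n}{|W|}
	\qquad\text{and}\qquad
	\binom{m+\phi}{\phi}>\frac{(m+1)^\phi}{\phi!}.
\]
Part (a) fails once $m+1$ is at least $8748$ in type $E_7$, $6750$ in type $H_4$, and $30^8/1920$ in type $E_8$. This proves Theorem~\ref{thm:E}.

By~\eqref{eq:notfinite}, $J^m\neq J^{(m)}$ for infinitely many $m$ in types $E_7$ and $H_3$. By Lemma~\ref{lem:parabolic}, the same holds in types $E_8$ and $H_4$. The quotient $J^{(m)}/J^m$ is supported on points whose stabilizer has rank at least $2$, and these project to a set of codimension $2$ in the $y$-space. So for each $f\in J^{(m)}$ there are coprime $g_1,g_2\in\CC[y]$ with $g_1f,\,g_2f\in J^m$. If $J^m$ were free over $\CC[y]$, this would force $f\in J^m$. This proves Corollary~\ref{cor:symbolic}. \qed

\end{document}
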